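\documentclass[a4paper,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Dependency Tuples for Expected Total Rewards of Recursive Stochastic Games}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Dependency Tuples for Expected Total Rewards}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Probabilistic computation}
\keywords{Recursive stochastic games, expected total reward, dependency tuples}

\usepackage{amsmath,amssymb}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tloop}{\mathsf{loop}}
\newcommand{\tinc}{\mathsf{inc}}
\newcommand{\thalf}{\mathsf{half}}
\newcommand{\tlog}{\mathsf{log}}
\newcommand{\tpump}{\mathsf{pump}}

\begin{document}
\maketitle

\begin{abstract}
Recursive stochastic games with one exit model probabilistic programs whose procedures
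return no values. Their expected total reward can be computed if all rewards are strictly
positive, but the case of non-negative rewards was left open by Etessami, Wojtczak, and
Yannakakis. We transfer dependency tuples from probabilistic term rewriting to these games
and show that finiteness of the value is decidable (in NP) and that every finite value can
be computed to any precision.
\end{abstract}

\section{Introduction}

Recursive stochastic games \cite{EY15} combine recursion, random choice, and two opposing
kinds of non-determinism. If procedures have several exits, then not even the optimal
termination probability can be approximated \cite{EY15}. For games with one exit,
Etessami, Wojtczak, and Yannakakis \cite{EWY19} studied the \emph{expected total reward},
assuming that every transition has a strictly positive reward. Then the value is the least
solution of a linear min-max system. It can be computed in polynomial time for one player,
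and comparing it with a threshold is in $\mathrm{NP}\cap\mathrm{coNP}$ for two players.

However, a cost model usually charges only some operations. With zero rewards, a call may
run forever at finite cost, and thereby cancel the cost of all pending calls. The linear
system is then no longer correct, and \cite{EWY19} leaves this case open. Related results
have no players \cite{EKM05}, keep the rewards positive \cite{Woj13}, or concern
qualitative reachability \cite{BBFK08,BBKO11}. To our knowledge, no algorithm was known
that decides finiteness of the expected total reward or approximates it, even for one
player. Zero rewards can express reachability, where all values lie in $[0,1]$. The general
problem is different in that pending calls can have unbounded or infinite value, and
finiteness can depend on arbitrarily slow rates of growth.

In this paper, we solve both problems for two players.

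\begin{theorem}[Main Result]\label{thm:main}
Let $w$ be a configuration of a one-exit recursive stochastic game with non-negative
rational rewards.
\begin{enumerate}
\item Deciding whether $\val(w)<\infty$ is in $\mathrm{NP}$.
\item If $\val(w)<\infty$, then for every rational $\eta>0$ one can compute a rational
number within $\eta$ of $\val(w)$, and $\eta$-optimal strategies for both players.
\end{enumerate}
\end{theorem}

Our method comes from the framework of Kassing and Giesl \cite{KG23} for almost-sure
termination, which builds on dependency tuples \cite{NEG13} and on the proof rule of McIver
et al.\ \cite{MMKK18}. They keep all calls of a right-hand side together, with their
multiplicities and coupled to the original term. Their reduction pair processor discharges
a rule if a measure does not increase in expectation and decreases on one branch. We use
the unknown value function itself as this measure, one level at a time. Then the rules that
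cannot be discharged are rigid enough to admit a finite description. No theorem of
\cite{KG23} is needed as a black box.

We also borrow four other ideas: interpreting a procedure as a transformer of its
continuation \cite{OKKM16}, certifying upper bounds by inductive invariants \cite{WK23},
lowering a bound on a whole end component at once \cite{KKKW18}, and the sliding method for
proving comparison principles \cite{BN91}.

\section{Recursive Stochastic Games with Rewards}\label{sec:games}

We write games as stateless pushdown systems. This is equivalent to the presentation by
one-exit recursive state machines, see \cite{BBKO11}.

\begin{definition}[Game]
A \emph{game} has a finite alphabet $\Gamma=\Gamma_{\max}\uplus\Gamma_{\min}$. Each
$X\in\Gamma$ has a finite non-empty set of \emph{rules}
$X\xrightarrow{\rho}\{p_1:w_1,\ldots,p_m:w_m\}$. Here, the \emph{reward} $\rho\geq0$ is
rational, the $p_j$ are positive rationals with sum $1$, and the \emph{outcomes} $w_j$ are
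words over $\Gamma$. In the configuration $Xu$, the owner of $X$ selects a rule of $X$, the
reward $\rho$ is collected, and the play moves to $w_ju$ with probability $p_j$. It ends at
the empty word $\eps$. Max maximizes and Min minimizes the expected sum of rewards, using
arbitrary strategies. The value of the game from $w$ is $\val(w)\in[0,\infty]$.
\end{definition}

Throughout, $n=|\Gamma|$, $\ell$ is the total length of all outcomes, $p$ is the least
probability in a rule, and $x^+=\max(x,0)$. A \emph{choice} for $X$ is the set of all its
rules if $X\in\Gamma_{\max}$, and a single rule of $X$ if $X\in\Gamma_{\min}$.

An \emph{interpretation} $U$ assigns a monotone map $U_X$ on $[0,\infty]$ or on
$(-\infty,\infty]$ to each $X$. It is extended to words and to rules $r$ by
\[
U_\eps(x)=x,\qquad U_{Xu}(x)=U_X(U_u(x)),\qquad
U_r(x)=\rho+\textstyle\sum_j p_j\,U_{w_j}(x).
\]
Let $T(U)_X(x)$ be the maximum of $U_r(x)$ over the rules of $X$ if $X\in\Gamma_{\max}$,
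and the minimum otherwise. On $[0,\infty]$, we define $V^0=0$, $V^{i+1}=T(V^i)$, and
$V=\sup_i V^i$. Intuitively, $V_X(c)$ is the value of a call of $X$ whose return is worth
$c$.

\begin{lemma}[Value Functions]\label{lem:value}
We have $V=T(V)$ and $\val(w)=V_w(0)=\sup_iV^i_w(0)$. Each $V_X$ is continuous on
$[0,\infty]$, and
\begin{equation}\label{eq:sub}
V_X(c+a)\leq V_X(c)+a,\qquad V_X(bc)\leq b\,V_X(c)\qquad\text{for } a\geq0,\ b\geq1.
\end{equation}
\end{lemma}

\begin{proof}
By induction, each $V^i_X$ is monotone, satisfies \eqref{eq:sub}, and commutes with suprema
of increasing sequences. These properties pass to $V$. They yield continuity,
$V_w=\sup_iV_w^i$, and $V=T(V)$.

If Min always selects a rule minimizing $V_r(V_u(0))$ in the configuration $Xu$, then the
collected reward plus $V_{Xu}(0)$ is a non-negative supermartingale. So she concedes at
most $V_w(0)$. Conversely, give each letter of $w$ the budget $i$, let new letters inherit
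the budget of the replaced letter minus one, and stop when the leftmost letter has budget
$0$. This finite game has the value $V^i_w(0)$, and later rewards only help Max.
\end{proof}

\begin{example}\label{ex:log}
Consider the rules
\[
\tloop\xrightarrow{0}\{1:\tloop\},\qquad \tinc\xrightarrow{1}\{1:\eps\},\qquad
\thalf\xrightarrow{0}\{\tfrac12:\eps,\ \tfrac12:\tloop\}.
\]
Then $V_{\tloop}(c)=0$, $V_{\tinc}(c)=c+1$, and $V_{\thalf}(c)=c/2$. The order of calls
matters, since $\val(\tinc\,\tloop)=1$ and $\val(\tloop\,\tinc)=0$. Now add a symbol of Min
with $\tlog\xrightarrow{1}\{1:\tlog\,\thalf\}$ and $\tlog\xrightarrow{0}\{1:\eps\}$. Then
$V_{\tlog}(c)=\min_{m\geq0}(m+c/2^m)$ grows logarithmically. Repeating this construction
with $\tlog$ in place of $\thalf$ gives the iterated logarithm, and so on. A symbol of Max
with $\tpump\xrightarrow{0}\{1:\tpump\,\tinc\}$ and $\tpump\xrightarrow{0}\{1:\tlog\}$ has
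the value $\sup_mV_{\tlog}(m)=\infty$.
\end{example}

The iterates $V^i$ provide lower bounds. Upper bounds will be given by piecewise affine
interpretations.

\begin{definition}[Patch, Certificate]
A \emph{patch} $(X,\theta,\mu,t)$ consists of $X\in\Gamma$, $\theta\in(-\infty,\infty]$,
$\mu\in\Rl$, and $t\in[0,1]$, where $t=0$ if $\theta=\infty$. It denotes the constant
function $f=\mu$ if $\theta=\infty$, and otherwise
\[
f(x)=\mu+t\,(\min(x,\theta)-\mu)^++(x-\theta)^+ .
\]
It is \emph{justified by} $U$ if $T(U)_X(x)\leq f(x)$ for all $x\leq\theta$. For a finite
set $\Pi$ of patches, $U^\Pi_X$ is the minimum of the patches for $X$, where
$\min\varnothing=\infty$. We call $\Pi$, and also $U^\Pi$, a \emph{certificate} if all its
patches have $\mu\geq0$ and are justified by $U^\Pi$.
\end{definition}

For $U=U^\Pi$, both $U$ and $T(U)$ satisfy the first inequality in \eqref{eq:sub}. So a
patch justified by $U$ bounds $T(U)_X$ everywhere. Hence a certificate satisfies
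$T(U)\leq U$, and induction on $i$ gives $V\leq U$. A justified patch stays justified when
further patches are added. In particular, a finite union of certificates is a certificate.

\begin{example}
Let Max own $\mathsf q$ with
$\mathsf q\xrightarrow{0}\{\frac12:\mathsf q\,\mathsf q,\ \frac12:\eps\}$ and
$\mathsf q\xrightarrow{1}\{1:\eps\}$. The patch $(\mathsf q,0,1,0)$ certifies
$V_{\mathsf q}(c)\leq c+1$. But $c\mapsto c+k$ is a fixed point of $T$ for every $k\geq1$.
So iterating $T$ from an arbitrary upper bound need not approach $V$.
\end{example}

\section{Dependency Tuples and Levels for Recursive Games}\label{sec:levels}

Reading a word as a term with unary symbols, we list all its calls and couple each call
with the value of its argument in the original term.

\begin{definition}[Coupled Dependency Tuple]
For $w=Z_1\cdots Z_m$ and $c\in[0,\infty]$, let
$dp(w,c)=((Z_1,c_1),\ldots,(Z_m,c_m))$, where $c_i=V_{Z_{i+1}\cdots Z_m}(c)$ is the
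\emph{argument} of the $i$-th call.
\end{definition}

Fix a level $\lambda$, and consider a rule whose value is at most $\lambda$. Either one of
its branches has a value below $\lambda$, or all branches stay exactly at $\lambda$. The
next definition records this distinction without referring to $V$.

\begin{definition}[Level Scheme]
A \emph{level scheme} consists of $\lambda\in[0,\infty)$, a set $D\subseteq\Gamma$, and the
following data for each $Y\in D$:
\begin{itemize}
\item a \emph{threshold} $\theta_Y\in[0,\infty]$,
\item a \emph{slope} $t_Y\in[0,1]$, with $t_Y=0$ if $\theta_Y\neq\lambda$,
\item a choice for $Y$ whose rules are labeled \emph{strict} or \emph{flat}.
\end{itemize}
Let $H=\{Z\in D\mid\theta_Z\geq\lambda\}$. A flat rule of $Y$ must have the reward $0$, and
each of its outcomes $w$ is marked in one of two ways.
\begin{itemize}
\item It is \emph{neutral}. This requires $\theta_Y=\lambda$ and $w\in H^*$. Then $t_w$ is
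the product of the slopes of its letters, with multiplicities.
\item It is split as $w=vZu$ with $v\in H^*$ and $Z\in D$. Then $Zu$ is its \emph{pivot},
and $t_w=0$.
\end{itemize}
Finally, every flat rule $r$ of $Y$ must satisfy $t_r\leq t_Y$, where
$t_r=\sum_jp_j\,t_{w_j}$.
\end{definition}

\begin{lemma}[Canonical Scheme]\label{lem:scheme}
For each $\lambda\in[0,\infty)$ there is a level scheme with
$D=\{Y\mid V_Y(0)\leq\lambda\}$ and
$\theta_Y=\max\{c\in[0,\infty]\mid V_Y(c)\leq\lambda\}$ such that for all $Y\in D$:
\begin{enumerate}
\item[(a)] Every chosen rule $r$ of $Y$ has $V_r(\theta_Y)\leq\lambda$. If it is strict,
then $V_w(\theta_Y)<\lambda$ for one of its outcomes $w$.
\item[(b)] Every pivot $Zu$ in a rule of $Y$ has $V_u(\theta_Y)\leq\theta_Z$ and
$V_u(\theta_Y)\neq\lambda$.
\item[(c)] If $t_Y=1$, then $V_Y(c)\geq c$ for all $c$ in a neighborhood of $\lambda$.
\end{enumerate}
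\end{lemma}

\begin{proof}
Call a rule $r$ of $Y$ \emph{admissible} if $V_r(\theta_Y)\leq\lambda$. As $V=T(V)$, there
is a choice of admissible rules. Label an admissible rule strict if some outcome has
$V_w(\theta_Y)<\lambda$, and flat otherwise. A flat rule has the reward $0$, and all its
outcomes satisfy $V_w(\theta_Y)=\lambda$.

Consider such an outcome. If $\theta_Y$ and all arguments in $dp(w,\theta_Y)$ equal
$\lambda$, then every letter $Z$ of $w$ has $V_Z(\lambda)=\lambda$, and we mark $w$ as
neutral. Otherwise some argument differs from $\lambda$, and the leftmost such call starts
the pivot $Zu$. The letters to its left map $\lambda$ to $\lambda$, and
$V_Z(V_u(\theta_Y))=\lambda$. This proves (b).

Take $\eta_0>0$ such that $V_r(\theta_Y)\geq\lambda+\eta_0$ for all inadmissible rules. If
$\theta_Y=\lambda$, then $V_Y(\lambda)=\lambda$ by continuity, and we set
\[
t_Y=\inf_{\lambda<c\leq\lambda+\eta_0}\frac{V_Y(c)-\lambda}{c-\lambda}.
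\]
By \eqref{eq:sub}, we get $t_Y\in[0,1]$ and (c).

It remains to fix the choices such that $t_r\leq t_Y$. If $\theta_Y\neq\lambda$, then every
flat rule has $t_r=0$, so any admissible choice works. Let $\theta_Y=\lambda$ and
$\lambda\leq c\leq\lambda+\eta_0$. Each letter $Z$ of a neutral outcome satisfies
$V_Z(c)\geq\lambda+t_Z(c-\lambda)$. Composing these bounds gives
$V_r(c)\geq\lambda+t_r(c-\lambda)$ for every flat rule $r$ of $Y$. If $Y\in\Gamma_{\max}$,
this implies $t_r\leq t_Y$. If $Y\in\Gamma_{\min}$, we choose a strict rule if there is
one, and otherwise a flat rule $r$ with the least $t_r$. In the latter case, inadmissible
rules have a value of at least $c$. Thus $V_Y(c)\geq\lambda+t_r(c-\lambda)$, and again
$t_r\leq t_Y$.
\end{proof}

The following processor moves a scheme to a new level $\mu$. It needs earlier bounds only
for the strict rules and for the arguments of the pivots.

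\begin{theorem}[Level Processor]\label{thm:proc}
Consider a level scheme, an interpretation $U$, a number $\mu\in\Rl$, and values
$\theta'_Y\in(-\infty,\infty]$ for $Y\in D$, with $\theta'_Y=\infty$ iff $\theta_Y=\infty$.
Assume:
\begin{enumerate}
\item[(i)] $\mu\leq\theta'_Y\leq\theta'_Z$ whenever $\lambda\leq\theta_Y\leq\theta_Z$.
\item[(ii)] $U_r(\theta'_Y)\leq\mu$ for every strict rule $r$ of $Y$.
\item[(iii)] Every pivot $Zu$ in a rule of $Y$ has $U_u(\theta'_Y)\leq\theta'_Z$ if
$\theta_Z\neq\lambda$, and $U_u(\theta'_Y)\leq\mu$ if $\theta_Z=\lambda$.
\end{enumerate}
Let $U'$ be the minimum of $U$ and the patches $(Y,\theta'_Y,\mu,t_Y)$ for $Y\in D$. Then
these patches are justified by $U'$.
\end{theorem}

\begin{proof}
Let $x\leq\theta'_Y$. We show $U'_r(x)\leq\mu+t_Y(x-\mu)^+$ for every chosen rule $r$ of
$Y$, where $0\cdot\infty=0$. For strict rules, this follows from (ii). So let $w$ be an
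outcome of a flat rule.

If $w=vZu$ has a pivot, then $U'_{Zu}(x)\leq\mu$ by (iii). By (i), the letters of $v$
preserve this bound. If $w$ is neutral, then by (i) the patch of each letter $Z$ equals
$\mu+t_Z(\,\cdot\,-\mu)^+$ on $(-\infty,\theta'_Y]$ and maps this interval into itself. In
both cases $U'_w(x)\leq\mu+t_w(x-\mu)^+$. Now use $t_r\leq t_Y$.
\end{proof}

\begin{example}
For $\mathsf s\xrightarrow{0}\{\frac23:\mathsf s\,\mathsf s,\ \frac13:\eps\}$, the rule is
flat at the level $0$ and both outcomes are neutral. The slope condition
$\frac23t^2+\frac13\leq t$ holds for $t=\frac12$, and indeed $V_{\mathsf s}(c)=c/2$.
Counting the call of $\mathsf s$ only once would force $t=1$. So, as in \cite{KG23}, the
whole tuple is needed.
\end{example}

\section{The Framework for Finiteness}\label{sec:finite}

We first classify symbols by their behavior on large arguments: additive ($A$), bounded
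($B$), or contracting ($C$).

\begin{definition}[Typing]
A \emph{typing} consists of disjoint sets $A,B,C\subseteq\Gamma$ and numbers $k_X\geq0$ for
$X\in A$. For $u\in A^*$, let $k_u$ be the sum of these numbers along $u$. With
$E=A\cup B\cup C$, a word is \emph{bounded} if it is in $E^*B\,\Gamma^*$, and \emph{finite}
if it is bounded or in $E^*$.

We require that each $X\in A$ has a choice in which all outcomes are finite, and in which
every rule has an outcome outside $A^*$ or satisfies $\rho+\sum_jp_jk_{w_j}\leq k_X$.
\end{definition}

In the \emph{canonical typing}, we take
\[
E=\{X\mid V_X(0)<\infty\},\quad B=\{X\mid V_X(\infty)<\infty\},\quad
A=\{X\in E\mid V_X(c)\geq c\text{ for all }c\}.
\]
So each $X\in C$ is unbounded and has $V_X(c)<c$ for some $c$. For $X\in A$, let $k_X$ be
the limit of the non-increasing function $V_X(c)-c$ for $c\to\infty$. Then $u$ is finite
iff $V_u(0)<\infty$, and $u$ is bounded iff $V_u(\infty)<\infty$. The requirement on $A$
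holds because a rule with all outcomes in $A^*$ satisfies
$V_r(c)-c\to\rho+\sum_jp_jk_{w_j}$.

A typing is only an assumption. It is confirmed by applying level schemes, each of which
adds symbols to four sets $F_1,\ldots,F_4$ of established facts.

\begin{definition}[Derivation]
Fix a typing, sets $F_1,\ldots,F_4\subseteq\Gamma$, a level scheme, and $Y\in D$. A word is
\emph{safe for} $Y$ if it is finite, and bounded in case $\theta_Y=\infty$. It is
\emph{absorbing for} $Y$ if it is in $F_1^*F_4\,\Gamma^*$, or in $F_1^*F_3\,u'$ for a word
$u'$ that is safe for $Y$. The scheme is \emph{applicable} if for all $Y\in D$:
\begin{itemize}
\item Every strict rule of $Y$ has only safe outcomes. Moreover, one outcome is absorbing,
or $\theta_Y<\lambda$ and one outcome is in $F_1^*$.
\item Every pivot $Zu$ in a rule of $Y$ satisfies one of the following conditions:
\begin{enumerate}
\item[(P1)] $\theta_Z=\infty$;
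\item[(P2)] $u$ is absorbing for $Y$;
\item[(P3)] $\theta_Z>\lambda$, $u$ is safe for $Y$, and $u\in A^*$ implies
$\theta_Y+k_u\leq\theta_Z$;
\item[(P4)] $\theta_Y<\min(\lambda,\theta_Z)$ and $u\in F_1^*$;
\item[(P5)] $\theta_Y=\theta_Z<\lambda$ and $u\in F_2^*$.
\end{enumerate}
\end{itemize}
Applying the scheme adds $D$ to $F_1$, $H$ to $F_2$, $\{Y\in H\mid t_Y<1\}$ to $F_3$, and
$\{Y\in D\mid\theta_Y=\infty\}$ to $F_4$. A \emph{derivation} for the typing is a finite
sequence of applications that starts with empty sets and ends with $A\subseteq F_1$,
$C\subseteq F_3$, and $B\subseteq F_4$.
\end{definition}

\begin{theorem}[Soundness of Derivations]\label{thm:sound}
If a typing has a derivation, then there are a certificate $U$ and $a>0$ with
\[
U_X(x)\leq\max(x,a)+k_X\ \ (X\in A),\qquad U_X(\infty)<\infty\ \ (X\in B),\qquad
U_X(a)<a\ \ (X\in C).
\]
In particular, every finite word has a finite value.
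\end{theorem}

\begin{proof}
We use patches with arbitrary real $\mu$ and shift them at the end. Let $K\geq1$ bound the
sum of $k_Z$ over the letters $Z\in A$ of any outcome. Choose $K'\geq K$ with
$K'\geq K+\theta_Y$ for all finite thresholds in the derivation. We temporarily assume the
set $\Pi_0$ of patches
\[
(X,0,k_X,0)\ \ (X\in A),\qquad (X,\infty,0,0)\ \ (X\in B),\qquad (X,0,-K',0)\ \ (X\in C).
\]
For $U\leq U^{\Pi_0}$ and every suffix $u$ of an outcome, they yield
\begin{equation}\label{eq:crude}
\begin{aligned}
U_u(x)&\leq x^++K&&\text{if $u$ is finite},\\
U_u(x)&\leq x^++k_u&&\text{if }u\in A^*,\\
U_u(x)&\leq K&&\text{if $u$ is bounded, or if $u\in E^*\setminus A^*$ and $x\leq K'$}.
\end{aligned}
\end{equation}
Call an inequality \emph{provable} if it holds for $U=U^{\Pi\cup\Pi_0}$, where $\Pi$ is a
finite set of patches justified by this $U$. By taking unions, finitely many provable upper
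bounds hold simultaneously. We maintain the following invariant along the derivation.
\begin{itemize}
\item If $X\in F_1$, then for every $z\in\Rl$ there is an $x\in\Rl$ such that
$U_X(x)\leq z$ is provable.
\item If $X\in F_2$, then $U_X(x)\leq x$ is provable for every $x\leq0$.
\item If $X\in F_3$, then $U_X(x)\leq z$ is provable for all $x,z\in\Rl$.
\item If $X\in F_4$, then $U_X(\infty)\leq z$ is provable for every $z\in\Rl$.
\end{itemize}
The first two statements extend to $F_1^*$ and $F_2^*$ by composition. If $u$ is absorbing
for $Y$, then the invariant and \eqref{eq:crude} make $U_u(x)\leq z$ provable for all
$x,z\in\Rl$, and also for $x=\infty$ if $\theta_Y=\infty$.

\emph{Applying a scheme.} Let $\mu\leq0$ be arbitrary. We verify the conditions of
\Cref{thm:proc}. For $Y\in H$, put $\theta'_Y=K+\theta_Y$, which gives (i). For
$\theta_Y<\lambda$, the value $\theta'_Y\leq0$ will depend only on $\theta_Y$. We select
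these values in the order of decreasing $\theta_Y$, each small enough for the finitely many
requirements below.

For (ii), every outcome of a strict rule of $Y$ is safe. So it satisfies
$U_w(\theta'_Y)\leq K'+K$ by \eqref{eq:crude}. Hence there is a $z$, independent of
$\theta'_Y$, such that $U_w(\theta'_Y)\leq z$ for a single outcome implies
$U_r(\theta'_Y)\leq\mu$. This bound is provable for an absorbing outcome. For an outcome in
$F_1^*$ with $\theta_Y<\lambda$, it is provable if $\theta'_Y$ is small enough.

For (iii), case (P1) is trivial. In case (P2), the required bound is provable whatever
values are selected. In case (P3), we may assume $\theta_Z<\infty$. If $u\in A^*$, then
\[
U_u(\theta'_Y)\leq K+\theta_Y+k_u\leq\theta'_Z,
\]
and otherwise $U_u(\theta'_Y)\leq K\leq\theta'_Z$. In case (P4), $\theta'_Z$ is fixed
before $\theta'_Y$, so we take $\theta'_Y$ small enough to prove
$U_u(\theta'_Y)\leq\min(\theta'_Z,\mu)$. In case (P5),
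$U_u(\theta'_Y)\leq\theta'_Y=\theta'_Z$ is provable.

Thus we may add the patches $(Y,\theta'_Y,\mu,t_Y)$. They give
$U_Y(\min(\theta'_Y,\mu))\leq\mu$ for $Y\in D$, and $U_Y(\mu)\leq\mu$ for $Y\in H$. If
$\theta_Y=\infty$, they give $U_Y(\infty)\leq\mu$. If $Y\in H$ and $t_Y<1$, then
$\theta'_Y$ does not depend on $\mu$, so at any fixed $x\in\Rl$ the patch tends to
$-\infty$ for $\mu\to-\infty$. As $\mu\leq0$ was arbitrary, the invariant is preserved.

\emph{Discharging $\Pi_0$.} At the end, $U_X(0)\leq-K'-1$ is provable for $X\in C$, and
$U_X(\infty)\leq-1$ is provable for $X\in B$. These bounds are stronger than those of
$\Pi_0$. So they come from justified patches, and then the assumed patches for $B\cup C$
are justified too.

For $X\in A$, take the choice from the typing. A rule with all outcomes in $A^*$ has
$U_r(0)\leq\rho+\sum_jp_jk_{w_j}\leq k_X$. Any other rule has an outcome $w$ in
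$A^*B\,\Gamma^*$, or in $A^*C\,u'$ with finite $u'$. Then $U_w(0)\leq z$ is provable for
every $z$, while the other outcomes are at most $K$ at $0$. So $U_r(0)\leq k_X$ is
provable.

We obtain a finite set containing $\Pi_0$ in which all patches are justified. Adding a
constant $a$ to the components $\theta$ and $\mu$ of all patches preserves justification.
For large $a$, the result is the desired certificate.
\end{proof}

\begin{theorem}[Completeness of Derivations]\label{thm:complete}
The canonical typing has a derivation with at most $4n$ applications.
\end{theorem}

\begin{proof}
With $\inf\varnothing=\infty$, and with $c$ ranging over $[0,\infty)$, define
\[
\lambda_1(X)=V_X(0),\quad \lambda_2(X)=\inf\{c\mid V_X(c)\leq c\},\quad
\lambda_3(X)=\inf\{c\mid V_X(c)<c\},\quad \lambda_4(X)=V_X(\infty).
\]
We apply the canonical schemes for all finite numbers among these, in increasing order. The
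scheme for $\lambda$ adds every $X$ with $\lambda_i(X)\leq\lambda$ to $F_i$. For $i=3$,
this uses \Cref{lem:scheme}(c) and the fact that $V_X(c)<c$ for all $c>\lambda_3(X)$. So
the final sets are as required. It remains to show that the scheme for $\lambda$ is
applicable, given that $\lambda_i(X)<\lambda$ implies $X\in F_i$. We claim for $Y\in D$:
\begin{itemize}
\item[$(*)$] If $V_u(\theta_Y)<\lambda$ and $u$ is not absorbing for $Y$, then
$u\in F_1^*$ and $\theta_Y\leq V_u(\theta_Y)$. If equality holds, then $u\in F_2^*$.
\end{itemize}
This is clear for $u=\eps$. Let $u=Zu'$ and $c=V_{u'}(\theta_Y)$. From $V_Z(c)<\lambda$ we
get $Z\in F_1$, so $u'$ is not absorbing either. If $c=\infty$, then $Z\in F_4$ and $u$
would be absorbing. Thus $c<\infty$, and $u'$ is safe. If $V_Z(c)<c$, then $V_Z(c')<c'$
for $c'=\min(c,\lambda)$. By continuity $\lambda_3(Z)<\lambda$, so $Z\in F_3$ and $u$ would
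again be absorbing. Therefore $c\leq V_Z(c)<\lambda$, and the induction hypothesis applies
to $u'$. If $\theta_Y=V_u(\theta_Y)$, then $\theta_Y=c=V_Z(c)<\lambda$, so $u'\in F_2^*$
and $Z\in F_2$. This proves $(*)$.

The condition for strict rules follows from \Cref{lem:scheme}(a) and $(*)$. For a pivot
$Zu$, let $c=V_u(\theta_Y)$, so that $c\leq\theta_Z$ and $c\neq\lambda$. If $c>\lambda$,
then (P1) or (P3) holds, since $u\in A^*$ implies $c\geq\theta_Y+k_u$. If $c<\lambda$, then
$(*)$ gives (P2), (P4), or (P5).
\end{proof}

\begin{example}
In \Cref{ex:log}, we have $A=\{\tinc\}$, $B=\{\tloop\}$, and $C=\{\thalf,\tlog\}$. The
level $0$ puts $\tloop$ into $F_4$, $\thalf$ into $F_3$, and $\tlog$ into $F_1$. The level
$1$ puts $\tinc$ into $F_1$. At the level $2$, the rule
$\tlog\xrightarrow{1}\{1:\tlog\,\thalf\}$ is strict and its outcome is absorbing. So
$\tlog$ enters $F_3$.
\end{example}

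\section{The Completeness of Certificates}\label{sec:approx}

From now on, we use the canonical typing and the constant $K$ from the proof of
\Cref{thm:sound}. For $c\in[0,\infty]$, let $W_X(c)$ be the infimum of $U_X(c)$ over all
certificates $U$. Our goal is $W=V$ on $[0,\infty)$.

Clearly $V\leq W$ and $T(W)\leq W$. Multiplying $\theta$ and $\mu$ in all patches by
$b\geq1$ turns a certificate into a certificate. Hence $W$ is monotone and satisfies
\eqref{eq:sub}. Let $U^*$ be the certificate given by \Cref{thm:sound,thm:complete}. It
shows that $W_X(0)<\infty$ for $X\in E$ and $W_X(\infty)<\infty$ for $X\in B$. Together
with \eqref{eq:sub}, it yields $\delta\in(0,1)$ and $R_0>0$ such that for all finite
$x\geq R_0$ and $a\geq0$:
\begin{equation}\label{eq:tail}
\begin{aligned}
&V_X(x)=W_X(x)=U^*_X(x)=x+k_X&&\text{for }X\in A,\\
&W_X(x)\leq\delta x\ \text{ and }\ W_X(x+a)\leq W_X(x)+\delta a&&\text{for }X\in B\cup C.
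\end{aligned}
\end{equation}
After enlarging $\delta<1$ and $R_0$, we also have $V_u(x)\leq\delta x$ for $x\geq R_0$ and
every finite suffix $u\notin A^*$ of an outcome.

\begin{lemma}[Approaching $W$]\label{lem:approach}
Let $w\in\Gamma^*$, $c\in[0,\infty]$, $\eta>0$, and $\alpha(x)=x+\eta(1+x)$.
\begin{enumerate}
\item[(a)] Some certificate satisfies $U_w(c)\leq W_w(c)+\eta$.
\item[(b)] Some certificate satisfies $U_w(\alpha(c))\leq\alpha(W_w(c))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by induction on $w$, using \eqref{eq:sub} and unions of certificates. For
(b), it suffices to treat one letter $X$ with $y=W_X(c)<\infty$. We are done if
$W_X(\alpha(c))<\alpha(y)$. This holds if $c=\infty$. It holds if $y>c$ by the first
inequality in \eqref{eq:sub}, and if $y<c$ by the second. In the only remaining case, $W_X$
is the identity on $[c,\alpha(c)]$.

For each rule $r$, the set $\{x\mid W_r(x)=x\}$ of finite fixed points is an interval.
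Select $x$ with $c<x<\alpha(c)$ that is not an endpoint of any of these intervals. Let $S$
be the set of all $Y$ such that $W_Y$ is the identity near $x$. As $T(W)\leq W$, each
$Y\in S$ has a choice whose rules satisfy $W_r(x)\leq x$. By (a), one certificate gives
$U_r(x)\leq x$ for all these rules with $W_r(x)<x$.

If $W_r(x)=x$, then $W_r$ is the identity near $x$. No map involved has a slope above $1$.
So every letter of every outcome of $r$ acts as a translation near its argument. The second
inequality in \eqref{eq:sub} excludes translations by negative amounts. Hence all these
amounts and the reward of $r$ are $0$, and all outcomes of $r$ are in $S^*$.

We may therefore add the patches $(Y,x,x,0)$ for $Y\in S$. Since $X\in S$, this gives
$U_X(\alpha(c))\leq\alpha(c)=\alpha(y)$.
\end{proof}

We compare $W$ with concave distortions of $V$. For $s>0$, let
\[
\varphi_s(x)=x+s\,h(x),\qquad h(x)=1-\tfrac{1-\delta}{2}\,e^{-x},\qquad
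\varphi_s(\infty)=\infty.
\]
Note that $\delta<h(0)\leq h(x)\leq1$. As $h$ is strictly increasing and strictly concave,
all finite $x_j\geq0$ and $\rho\geq0$ satisfy
\begin{equation}\label{eq:jensen}
\rho+\textstyle\sum_jp_j\,\varphi_s(x_j)\ \leq\ \varphi_s\bigl(\rho+\sum_jp_jx_j\bigr),
\end{equation}
with equality only if $\rho=0$ and all $x_j$ coincide. So one decreasing branch now yields
a strict decrease in expectation. We call $s$ \emph{good} if
\begin{equation}\label{eq:good}
W_X(\varphi_s(c))\leq\varphi_s(V_X(c))
\end{equation}
holds for all $X\in\Gamma$ and $c\in[0,\infty]$. By composition, it then holds for all
words.

\begin{lemma}[Local Step]\label{lem:local}
Let $s$ be good and $V_X(c)<\infty$. Then \eqref{eq:good} holds for $X$ at all pairs in a
neighborhood of $(s,c)$ in $(0,\infty)\times[0,\infty]$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_s$ and take the canonical scheme for $\lambda=V_X(c)$. For a small
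$\eta>0$ and $\alpha$ as in \Cref{lem:approach}, put $\mu=\varphi(\lambda)-\eta\geq0$ and
$\theta'_Y=\alpha(\varphi(\theta_Y))$. By \Cref{lem:approach}(b) and \eqref{eq:good}, one
certificate satisfies
\[
U_u(\theta'_Y)\leq\alpha(\varphi(V_u(\theta_Y)))
\]
for all $Y\in D$ and all suffixes $u$ of outcomes.

Condition (i) of \Cref{thm:proc} is clear. For a strict rule of $Y$, \Cref{lem:scheme}(a)
and \eqref{eq:jensen} give
$\rho+\sum_jp_j\varphi(V_{w_j}(\theta_Y))<\varphi(\lambda)$. So (ii) holds if $\eta$ is
small enough. For a pivot $Zu$, we have $V_u(\theta_Y)\leq\theta_Z$, and this inequality is
strict if $\theta_Z=\lambda$. So (iii) holds for small $\eta$ as well. Thus $W_X$ lies
below the patch $(X,\theta'_X,\mu,t_X)$.

As $c\leq\theta_X$, we obtain $W_X(\varphi(c))<\varphi(\lambda)$, unless $c=\lambda$ and
$t_X=1$. The strict inequality persists near $(s,c)$ by continuity; for $c=\infty$, use
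$W_X\leq W_X(\infty)$ and the continuity of $V_X$. In the exceptional case, $W_X(x)\leq x$
for all $x\geq\mu$. By \Cref{lem:scheme}(c), all $(s',c')$ near $(s,c)$ then satisfy
$W_X(\varphi_{s'}(c'))\leq\varphi_{s'}(c')\leq\varphi_{s'}(V_X(c'))$.
\end{proof}

The local step alone does not suffice, because the arguments of contracting symbols are
unbounded. The next lemma shows that errors cannot enter from infinity. Its proof follows a
non-increasing branch of each rule, which can be done only $n$ times before an error is
damped.

\begin{lemma}[Large Arguments]\label{lem:large}
There is an $R_1$ with the following property for all $s>0$. If \eqref{eq:good} holds on
the compact set
\[
\mathcal K=\bigl(B\times[0,\infty]\bigr)\cup\bigl((A\cup C)\times[0,R_1]\bigr),
\]
then $s$ is good.
\end{lemma}

\begin{proof}
Take $R_1\geq R_0$ with $V_Y(R_1)\geq R_0$ for all $Y\in C$. We will enlarge $R_1$ in
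Step~3, independently of $s$. Write $\varphi=\varphi_s$. Inequality \eqref{eq:good} is
trivial if $V_X(c)=\infty$. For $X\in A$ and $c\geq R_0$, it follows from \eqref{eq:tail}
and \eqref{eq:jensen}. So it can fail only for $X\in C$ and finite $c$.

Let $M(R)$ be the least non-negative number such that
$W_X(\varphi(c))\leq\varphi(V_X(c))+M(R)$ for all $X\in C$ and $c\leq R$. The function $M$
is monotone, vanishes on $[0,R_1]$, and grows at most linearly. Fix $R\geq nK$, and put
$\Delta=(1-\delta)M(R)-\ell M(\delta R)$. We will show
\begin{equation}\label{eq:rec}
M(R-nK)\leq M(R)-p^n\Delta .
\end{equation}
This is trivial if $\Delta\leq0$, so we assume $\Delta>0$ in Steps 1 and 2.

\emph{Step 1: Errors of outcomes.} Let $w$ be a finite outcome and $R_1\leq c\leq R-K$. We
claim that
\begin{equation}\label{eq:err}
W_w(\varphi(c))\leq\varphi(V_w(c))+
\begin{cases}
M(R)&\text{if }w\in A^*CA^*,\\
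M(R)-\Delta&\text{otherwise.}
\end{cases}
\end{equation}
Evaluate $dp(w,c)$ from right to left. A call $(Z,c')$ adds an error of at most $M(c')$ if
$Z\in C$ and $c'<\infty$, and no error otherwise. It passes on the earlier error with a
factor of at most $1$. By \eqref{eq:tail}, the factor is at most $\delta$ if
$Z\in B\cup C$ and $c'\geq R_0$. If $V_Z(c')=\infty$, the earlier error disappears.

The rightmost letter outside $A$ has an argument between $c$ and $R$. All other finite
arguments of letters from $C$ are at most $\delta c$. Suppose that this rightmost letter is
in $C$ and that $w\notin A^*CA^*$. Then the next letter outside $A$ has an argument of at
least $R_0$, so it damps or erases the error. Hence for every $w\notin A^*CA^*$, the total
error is at most $\delta M(R)+\ell M(\delta R)=M(R)-\Delta$. This proves \eqref{eq:err}.

\emph{Step 2: Following a non-increasing branch.} For finite $\lambda$ and $\theta$, let
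$S(\lambda,\theta)=\{Y\in C\mid V_Y(\theta)\leq\lambda\}$. We show by induction on $i$: if
$|S(\lambda,\theta)|\leq i$ and $R_1\leq c\leq\min(\theta,R-iK)$, then
\begin{equation}\label{eq:rank}
W_Y(\varphi(c))\leq\varphi(\lambda)+M(R)-p^i\Delta
\qquad\text{for all }Y\in S(\lambda,\theta).
\end{equation}
We may assume that $S=S(\lambda,\theta)$ is not empty. In the canonical scheme for
$\lambda$, all $Y\in S$ have finite thresholds $\theta_Y\geq\theta$. Raising $\theta$ to
the least of them does not change $S$. Then $S_0=\{Y\in S\mid\theta_Y=\theta\}$ is not
empty, and its members satisfy $V_Y(\theta)=\lambda\geq R_0$. If $\lambda'\leq\lambda$,
$\theta'\geq\theta$, and $(\lambda',\theta')\neq(\lambda,\theta)$, then
$S(\lambda',\theta')\subseteq S\setminus S_0$. So the induction hypothesis applies to such
pairs. Using $(\lambda,\theta_Y)$, it settles all $Y\in S\setminus S_0$.

Let $\mu$ be the right-hand side of \eqref{eq:rank}, so that $\mu\geq R_0$. Call an outcome
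\emph{inner} if it has the form $vZu$ with $v,u\in A^*$, $k_v=k_u=0$, and $Z\in S_0$. Inner
outcomes satisfy $V_w(\theta)=\lambda$.

Consider a chosen rule $r$ of some $Y\in S_0$ whose outcomes are not all inner. Since
$V_r(\theta)\leq\lambda$, all its outcomes are finite, and some non-inner outcome $w$ has
$V_w(\theta)\leq\lambda$. We claim that
\begin{equation}\label{eq:gain}
W_w(\varphi(c))\leq\varphi(V_w(\theta))+M(R)-p^{i-1}\Delta .
\end{equation}
For $w\notin A^*CA^*$, this follows from \eqref{eq:err} and $c\leq\theta$. Otherwise, write
$w=vZu$ with $Z\in C$. Put $\lambda'=V_Z(\theta+k_u)$, and let $\theta'\geq\theta+k_u$ be
the threshold of $Z$ at the level $\lambda'$. Then $\lambda'+k_v=V_w(\theta)\leq\lambda$.
Moreover, $(\lambda',\theta')\neq(\lambda,\theta)$ because $w$ is not inner. By
\eqref{eq:tail}, \eqref{eq:jensen}, and the induction hypothesis at the argument $c+k_u$,
\[
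W_w(\varphi(c))\leq k_v+W_Z(\varphi(c+k_u))\leq k_v+\varphi(\lambda')+M(R)-p^{i-1}\Delta .
\]
This implies \eqref{eq:gain}. We bound the other outcomes of $r$ by
$\varphi(V_{w_j}(\theta))+M(R)$, using \eqref{eq:err}. Then \eqref{eq:jensen} gives
$W_r(\varphi(c))\leq\mu$.

For $\eta>0$, \Cref{lem:approach}(a) provides a certificate $U$ that contains $U^*$ and has
$U_r(\varphi(c))\leq\mu+\eta$ for all rules just considered. Add the patches
$(Y,\varphi(c),\mu+\eta,0)$ for $Y\in S_0$. The remaining chosen rules of these symbols
have only inner outcomes, and hence the reward $0$. By \eqref{eq:tail} and the new patches,
each inner outcome maps $\varphi(c)$ to at most $\mu+\eta$. So the new patches are
justified. Letting $\eta\to0$ proves \eqref{eq:rank}.

Taking $i=n$, $\theta=c$, and $\lambda=V_Y(c)$ in \eqref{eq:rank} yields \eqref{eq:rec}.

\emph{Step 3: Solving the recurrence.} With $q=p^n(1-\delta)$, inequality \eqref{eq:rec}
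implies
\[
M(x)\leq(1-q)\,M(x+nK)+\ell\,M(\delta(x+nK))\qquad\text{for all }x\geq0 .
\]
Choose $\beta>0$ with $(1-q)e^{\beta nK}\leq1-q/2$. Then choose $R_1$ so large that
$\ell\,e^{\beta(\delta(x+nK)-x)}\leq q/4$ for all $x\geq R_1$. Neither choice depends on
$s$. The number $m=\sup_xM(x)e^{-\beta x}$ is finite. As $M$ vanishes on $[0,R_1]$, the
recurrence gives $m\leq(1-q/4)\,m$. Hence $M=0$, and $s$ is good.
\end{proof}

\begin{theorem}[Completeness of Certificates]\label{thm:cert}
For every word $w$, $\val(w)$ is the infimum of $U_w(0)$ over all certificates $U$.
\end{theorem}

\begin{proof}
We first check \eqref{eq:good} on $\mathcal K$ for large $s$, using
$\varphi_s(x)\geq s\,h(0)$. For $X\in B$, it holds once $s\,h(0)\geq W_X(\infty)$. For
$X\in A$, we have
\[
W_X(\varphi_s(c))=\varphi_s(c)+k_X\leq\varphi_s(c+k_X)\leq\varphi_s(V_X(c)).
\]
For $X\in C$, we have $W_X(\varphi_s(c))\leq\delta(R_1+s)\leq s\,h(0)$, as $h(0)>\delta$.
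So by \Cref{lem:large}, some $s$ is good.

The set of good $s$ is closed in $(0,\infty)$ by continuity. It is also open. Indeed, if
$s$ is good, then \Cref{lem:local} and the compactness of $\mathcal K$ give
\eqref{eq:good} on $\mathcal K$ for all $s'$ near $s$. These $s'$ are good by
\Cref{lem:large}. Hence every $s>0$ is good, and
$W_w(0)\leq W_w(\varphi_s(0))\leq V_w(0)+s$. The theorem now follows from
\Cref{lem:value} and \Cref{lem:approach}(a).
\end{proof}

\section{Computing the Value}\label{sec:algo}

We use two known results. First, the first-order theory of the reals is decidable, and
every satisfiable formula with rational coefficients has a computable real algebraic
solution \cite{Tar51}. Second, consider a system $t_Y=\max_rq_{Y,r}(t)$ of polynomials
whose coefficients are non-negative rationals with a sum of at most $1$. Then one can
decide in polynomial time which components of its least non-negative solution equal $1$
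\cite{EY15}.

\begin{proof}[Proof of \Cref{thm:main}]
By \Cref{thm:sound,thm:complete}, $\val(w)<\infty$ holds iff $w$ is finite for some typing
that has a derivation with at most $4n$ schemes. We guess the typing and the schemes, but
without their numbers. So we guess all sets, choices, labels, and marks, and the
alternative that is used in each condition. For each scheme, we also guess which thresholds
are infinite, and how the thresholds and the level are ordered.

The remaining conditions on the levels, the thresholds, and the $k_X$ form a linear system,
whose solvability is decidable in polynomial time. For each scheme, we take the least
slopes that satisfy $t_r\leq t_Y$. This can only enlarge $F_3$, which preserves
applicability. The second result above determines which of these slopes are below $1$. This
proves the first part.

For the second part, note that the existence of a certificate with at most $i$ patches and
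$U_w(0)\leq y$ is a first-order statement over the reals, for all fixed $i$ and rational
$y$. For $i=1,2,\ldots$, we compute the rational number $V^i_w(0)$ and test this statement
for $y=V^i_w(0)+\eta$. By \Cref{lem:value} and \Cref{thm:cert}, the test eventually
succeeds. Then $V^i_w(0)\leq\val(w)\leq V^i_w(0)+\eta$.

Max secures $V^i_w(0)$ by playing optimally in the finite game with budget $i$. For Min, we
compute a certificate $U$ with real algebraic parameters. In the configuration $Xu$, she
selects a rule that minimizes $U_r(U_u(0))$. Since $T(U)\leq U$, the supermartingale
argument of \Cref{lem:value} shows that she concedes at most $U_w(0)$.
\end{proof}

Our approximation algorithm terminates by a compactness argument, and we prove no bound on
its running time. It compares the value with any rational number that differs from it, but
it does not test equality. For finiteness, the case of positive rewards is already at least
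as hard as solving finite simple stochastic games \cite{EWY19}. We have not determined
whether finiteness with zero rewards is also in $\mathrm{coNP}$.

\end{document}
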